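\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\A}{\mathcal A}
\newcommand{\hA}{\widehat{\mathcal A}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\od}{\ \mathrm{odd}}
\newcommand{\ev}{\ \mathrm{even}}

\title{The global attractor of the Kuramoto--Sivashinsky PDE\\ along the whole first pitchfork branch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the global attractor of the odd periodic Kuramoto--Sivashinsky equation for every viscosity $\mu\ge 1/4.04$. For $1/4\le\mu<1$ it consists of zero, two attracting fixed points and two heteroclinic orbits, and this range is optimal. The two fixed points and the connections to them persist until the branch ends in a second pitchfork bifurcation. We find all fixed points and all connections between them on both sides of that bifurcation, and we show that every solution converges to a fixed point. The proof uses no computer assistance.
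\end{abstract}

\section*{Introduction}

We study the Kuramoto--Sivashinsky (KS) equation
\[
u_t=-\mu u_{xxxx}-u_{xx}+(u^2)_x,\qquad u(t,x)=-u(t,-x)=u(t,x+2\pi),\qquad \mu>0 .
\]
It generates a semiflow on the odd functions in $L^2$. This semiflow has a compact global attractor $\A$, the union of all bounded full trajectories, and $\A$ is bounded in every Sobolev space \cite{NST,CEES}. Put $\alpha=1/\mu$ and $u(t,x)=\mu\sum_{k\ge1}a_k(\mu t)\sin kx$. The equation becomes
\begin{equation}\label{ks}
a_k'=\lambda_ka_k+\tfrac k2B(a,a)_k,\qquad \lambda_k=\alpha k^2-k^4,\qquad B(a,c)_k=\sum_{j\ge1}(a_{k-j}-a_{k+j})c_j,
\end{equation}
where $a_0=0$ and $a_{-k}=-a_k$. It commutes with the reflection $a_k\mapsto(-1)^ka_k$. Zero undergoes pitchfork bifurcations at $\mu=1$ and at $\mu=1/4$.

Kubica, Zgliczy\'nski and Kalita \cite{KZK} described the maximal invariant set in a neighbourhood of zero for $\mu\in[0.99,1.01]$ and for $\mu\in[0.2498,0.26]$. They also proved that zero is connected to an attracting fixed point for $\mu=0.99$ and $\mu=0.75$, and they expected the connection to persist in between. These proofs are computer assisted. Our result removes the restriction to a neighbourhood of zero and covers the whole life of the first branch. Hyperbolicity is meant in the spectral sense, and the index is the dimension of the unstable manifold.

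\begin{mainthm}
There is a number $\mu_*\in(1/4.04,\,1/4.03)$ with the following properties.
\begin{enumerate}
\item[(i)] For $\mu\ge1$ we have $\A=\{0\}$.
\item[(ii)] For $1/4\le\mu<1$ the fixed points are $0$ and two hyperbolic attracting points $u_\pm$. The attractor consists of these points, one orbit from $0$ to $u_+$, and one orbit from $0$ to $u_-$.
\item[(iii)] For $\mu_*<\mu<1/4$ the fixed points are $0$, two $\pi$-periodic points $w_\pm$, and $u_\pm$. They are hyperbolic, of indices $2$, $1$ and $0$ respectively. The attractor consists of them and of connections $0\to w_\pm$, $0\to u_\pm$, $w_+\to u_\pm$, $w_-\to u_\pm$, all of which occur.
\item[(iv)] For $1/4.04\le\mu\le\mu_*$ the fixed points are $0$ and $w_\pm$. The point $w_-$ is hyperbolic of index $1$. The point $w_+$ is asymptotically stable, and hyperbolic if $\mu<\mu_*$. The attractor consists of the fixed points and of connections $0\to w_\pm$, $w_-\to w_+$, all of which occur.
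\end{enumerate}
The points $u_\pm$ depend continuously on $\mu\in(\mu_*,1)$. They tend to $0$ as $\mu\to1$ and to $w_+$ as $\mu\to\mu_*$. For every $\mu\ge1/4.04$, every solution converges to a fixed point.
\end{mainthm}

The range in (ii) cannot be enlarged, since for $\mu<1/4$ zero has at least two unstable directions. The connections $0\to u_\pm$ exist on all of $(\mu_*,1)$, which is the maximal interval of existence of the branch. We make no claim about $\mu<1/4.04$ or about solutions that are not odd.

Much was already known about the fixed points. The bifurcation diagram, including the secondary bifurcation near $\mu=0.2478$, was computed numerically in \cite{JKT} and studied with computer assisted proofs in \cite{AK,Z}. In particular, Arioli and Koch \cite{AK} validated the graph of fixed points branching off zero over a much larger parameter range than ours. Cubillos, Granero-Belinch\'on and Sampedro \cite{CGS} recently used degree theory to prove that the first branch covers $(1/4,1)$, for a family of equations containing KS. What is new here is the global dynamics: there are no further fixed points and no other recurrent trajectories, and all connections are identified.

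The main difficulty occurs near $\mu=1/4$. There the truncation to two modes is almost conservative, so periodic orbits must be excluded by a weak damping that comes from the higher modes. We blow up the invariant subspace $\{a_1=a_3=\dots=0\}$ and obtain a system of Lotka--Volterra type. We then show that it has only one ergodic measure along which $|a_1|$ has non-positive growth rate. The key estimate is an energy identity in $H^{-1/2}$, in which the large part of the nonlinearity cancels.

Several ingredients are borrowed. The shifted energy is from \cite{NST}, cone conditions are used for KS in \cite{FNST,KZK}, and self-consistent bounds are from \cite{ZM}. Reductions of KS to a few modes are studied in \cite{AGH}. Saturated fixed points, Volterra's Lyapunov function, and growth rates of invariant measures are standard in population dynamics \cite{HS,Sch}.

Section \ref{s:cone} contains the cone conditions and the blow-up. Section \ref{s:model} explains the argument on a planar model. Sections \ref{s:bounds} and \ref{s:measure} carry it out for KS, and Section \ref{s:main} proves the Main Theorem.

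\section{Cone conditions and the blow-up}\label{s:cone}

\subsection{Notation}

The form $B$ is symmetric. With $\|a\|^2=\sum a_k^2$, it satisfies
\begin{equation}\label{B}
\sum_kc_kB(a,c)_k=-\sum_{i,j}a_{i+j}c_ic_j,\qquad \sum_kka_kB(a,a)_k=0,\qquad |B(a,a)_k|\le2\|a\|^2 .
\end{equation}
If $\alpha\le1$, then $\|a\|$ is non-increasing, and it is constant only along the zero solution. This gives part (i) of the theorem. From now on $1<\alpha\le4.04$, and
\[
b=a_2,\qquad \tau=\max(4-\alpha,0),\qquad \lambda_+=\max(\lambda_2,0)\le0.16,\qquad \gamma_k=-\lambda_k/k=k^3-\alpha k .
\]
We have $\gamma_3\ge14.88$, $\gamma_4\ge47.84$, $\gamma_5\ge104.8$ and $\gamma_6\ge191.76$. Since $\gamma_k\ge0.992\,k(k^2-4)$ for $k\ge3$, telescoping gives
\begin{equation}\label{tel}
\sum_{j\ge0}\frac1{\gamma_{n+2j}}\le\frac1{3.968\,n(n-2)}\qquad(n\ge3).
\end{equation}
The letter $\theta$ denotes a number in $[-1,1]$, possibly different at each occurrence. We often use the fact that the time derivative of a function vanishes at its extrema on a compact invariant set. For example, on such a set
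\begin{equation}\label{crude}
|a_k|\le\max\|a\|^2/\gamma_k\qquad(k\ge3).
\end{equation}

\subsection{A ball containing the attractor}

Let $\vartheta=0.05+\lambda_+$, $\phi=(0,3.4,0,\vartheta,0,\dots)$ and $\varrho=\|a-\phi\|$.

\begin{lemma}\label{l:ball}
On $\A$ we have $\varrho\le6.3$, and $\varrho\le4$ if $\alpha\le3.95$. For every $\alpha$, we have $\varrho\le4$ on each compact invariant set on which $b\ge\sqrt{45\lambda_+}$.
\end{lemma}

\begin{proof}
By \eqref{B},
\[
\tfrac12(\varrho^2)'=\sum\lambda_ka_k(a_k-\phi_k)-3.4\Big(a_1^2-2\sum a_ka_{k+2}\Big)-\vartheta\Big(4a_1a_3+2b^2-4\sum a_ka_{k+4}\Big).
\]
Put $\eta=0.15+\tau$ and add $\eta(\varrho^2-(b-3.4)^2)$ to both sides. Use
\[
6.8|a_ka_{k+2}|\le0.14a_k^2+83a_{k+2}^2\quad(k\ge3),\qquad 4\vartheta|a_ka_{k+4}|\le0.00045a_k^2+392a_{k+4}^2\quad(k\ge1).
\]
The coefficients of $a_k^2$ with $k\ge5$ stay negative. The terms in $a_1,a_3$ are at most
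\[
(\lambda_+/4-0.249)a_1^2+(6.6-4\lambda_+)a_1a_3-44.34a_3^2\le0 .
\]
With $\xi=a_4-\vartheta/2$, the terms in $b,a_4$ are at most
\[
\lambda_2b(b-3.4)+(0.00045-2\vartheta)b^2+3.4\vartheta b+6.8b\xi-191\xi^2+(\gamma_4+\eta/2)\vartheta^2 .
\]
Maximizing in $\xi$, we obtain $\frac12(\varrho^2)'+\eta(\varrho^2-(b-3.4)^2)\le q(b)$, where
\[
q(b)=4\tau b(3.4-b)-(0.039+\lambda_+)b^2+0.17b+(48.1+4.5\tau)\vartheta^2 .
\]
At a maximum of $\varrho$ on a compact invariant set we therefore have $q(b)\ge0$ and
\[
\eta(\varrho^2-16)\le\tau(-3b^2+6.8b-4.42)+(0.111-\lambda_+)b^2-0.85b-0.545+4.81\lambda_++48.1\lambda_+^2 .
\]
The coefficient of $\tau$ is negative. Both $q$ and the right side are convex in $\lambda_+$. Checking $\lambda_+=0$ and $\lambda_+=0.16$, we find that $q(b)\ge0$ forces $b\in[-2.9,5]$, and that the right side is then at most $3.52$. Hence $\varrho\le6.3$.

If $\tau\ge0.05$, then $q(b)\ge0$ forces $b\ge-0.7$, and the right side is at most $-0.039b^2-0.51b-0.766<0$. If $\sqrt{45\lambda_+}\le b\le5$, it is at most $0.111b^2-0.53b-0.545<0$.
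\end{proof}

\subsection{Cone conditions}

Write $a=v+w$, where $v$ contains the modes of odd index and $w$ those of even index. Then $v$ solves the linear equation
\begin{equation}\label{lin}
v_k'=\lambda_kv_k+kB(w,v)_k\qquad(k\od).
\end{equation}
Let $Q(v)=v_1^2-\sum_{k\ge3}v_k^2/k$.

\begin{lemma}\label{l:cone}
Let $w(t)$ come from a trajectory in $\A$, and let $v$ be any solution of \eqref{lin}. Whenever $v\ne0$, we have $Q(v)'>2\omega Q(v)$ for $\omega\in[\lambda_1-26,\lambda_1-25]$. If $\alpha\ge3.95$ and $b\le2$, this also holds for $\omega=1/2$. Consequently:
\begin{enumerate}
\item[(a)] On a trajectory $v+w$ in $\A$, either $v\equiv0$, or $Q(v)>0$ for all times.
\item[(b)] At a fixed point $w$ with no odd modes, the operator in \eqref{lin} has exactly one eigenvalue with real part greater than $\lambda_1-26$. It is real and simple, and $Q>0$ on its eigenvector.
\end{enumerate}
\end{lemma}

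\begin{proof}
By Lemma \ref{l:ball}, $b\in[-2.9,9.7]$ and $\|a\|^2\le95$. So \eqref{tel} and \eqref{crude} give $|a_4|\le1.99$ and $\sum_{k\ge6\ev}|a_k|\le1$. By \eqref{B},
\[
\tfrac12Q'=(\lambda_1-b)v_1^2-2v_1\sum_{k\ge3}a_{k-1}v_k+\sum_{k\ge3}\gamma_kv_k^2+\sum_{i,j\ge3}a_{i+j}v_iv_j .
\]
The last sum is at least $-\sum_{k\ge3}v_k^2$. Completing squares, we see that for $\omega\ge\lambda_1-26$ the form $\frac12Q'-\omega Q$ is positive definite provided that
\[
\lambda_1-\omega>b+\frac{b^2}{\gamma_3-1+\omega/3}+0.06 .
\]
In the first case the denominator is at least $6.22$, and the right side is less than $24.9$. In the second case the right side is less than $2.35$.

Let $\omega=\lambda_1-26<0$. If $v\not\equiv0$ and $e^{-\omega t}v(t)\to0$ as $t\to-\infty$, then monotonicity of $e^{-2\omega t}Q(v)$ gives $Q(v)>0$. This proves (a). It also shows that $Q$ is positive definite on the real spectral subspace for the half-plane $\operatorname{Re}z>\omega$, so this subspace has dimension at most one. It is non-trivial, because a solution with $Q>0$ satisfies $|v_1|\ge ce^{(\lambda_1-25)t}$ for $t\ge0$.
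\end{proof}

\subsection{The blow-up}

When $a_1\ne0$, put $s=a_1^2$ and $r=v/a_1$. Then $r_1=1$, and \eqref{ks} becomes
\begin{equation}\label{blow}
\begin{aligned}
s'&=2gs,\qquad g=\lambda_1-b-\sum_{j\ge3\od}(a_{j-1}+a_{j+1})r_j,\\
r_k'&=(\lambda_k-g)r_k+kB(w,r)_k&&(k\od),\\
a_k'&=\lambda_ka_k+\tfrac k2\big(B(w,w)_k+sB(r,r)_k\big)&&(k\ev).
\end{aligned}
\end{equation}
This system also makes sense for $s=0$. Let $\hA$ be the union of its full trajectories along which $s\ge0$, $Q(r)\ge0$, and $a=\sqrt s\,r+w\in\A$. By Lemma \ref{l:cone}(a), every trajectory in $\A$ with $a_1>0$ lifts to $\hA$.

On $\hA$ we have $|r_k|\le\sqrt k$, and $g$ is bounded. Repeated use of the equation for $r_k$ shows that $r_k$ decays faster than any power of $k$, uniformly on $\hA$. Thus $\hA$ is compact, and all series below may be differentiated term by term. The function $e^{\int g}r$ solves \eqref{lin}. This gives forward uniqueness, and by Lemma \ref{l:cone} it shows that $Q(r)>0$ on $\hA$.

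\begin{definition}
Let $m$ be an invariant probability measure on $\hA$, and write $\av f=\int f\,dm$. We call $m$ \emph{admissible} if $\av g\le0$.
\end{definition}

Time derivatives have mean zero. In particular $\av{sg}=0$.

\section{A planar model}\label{s:model}

Consider
\[
s'=2gs,\qquad g=\lambda_1-b,\qquad b'=s-f(b),
\]
with $f$ strictly increasing. Suppose that $(s^*,b^*)$ is a fixed point with $s^*\ge0$ and $g^*\le0$, and let $\delta$ denote the difference from the value at this point. For a compactly supported invariant measure on $\{s\ge0\}$ with $\av g\le0$, we have
\begin{equation}\label{volterra}
\av{\delta s\,\delta g}=-g^*\av s-s^*\av g\ge0 .
\end{equation}
Since $\delta g=-\delta b$, it follows that
\[
0=\av{\delta b\,b'}=\av{\delta s\,\delta b}-\av{\delta f\,\delta b}\le-\av{\delta f\,\delta b}.
\]
Hence the measure is concentrated at $(s^*,b^*)$. This is Volterra's argument in averaged form.

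We follow it for \eqref{blow} in three steps. \textbf{Step I} bounds the support of an admissible measure. \textbf{Step II} constructs the point playing the role of $(s^*,b^*)$. \textbf{Step III} shows that the damping produced by the higher modes exceeds the errors they introduce.

\section{Self-consistent bounds}\label{s:bounds}

\subsection{Bounds for the sums}

Suppose that $r_1=1$, that $|r_k|\le z_k$ for odd $k\ge3$, and that $|a_k|\le z_k$ for even $k$. Put
\[
R=z_3,\qquad W=z_4,\qquad O=z_5+2\sum_{k\ge7\od}z_k,\qquad E=z_6+2\sum_{k\ge8\ev}z_k,
\]
and assume that $W,E\le z_2$. A product of the modes $i$ and $j$ occurs only in the components $i+j$ and $|i-j|$ of $B$. Estimating each product separately, we get
\begin{equation}\label{sums}
\begin{gathered}
|g-\lambda_1|\le z_2+(z_2+W)R+(W+E)O,\qquad |B(w,r)_3-b+a_4|\le z_2O+E\max(R,O),\\
\sum_{k\ge5}|B(w,r)_k|\le z_2(R+O)+(W+E)(1+R+O)+E,\\
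\big|\tfrac12B(w,w)_4-\tfrac12b^2\big|\le z_2E,\qquad \big|\tfrac12B(r,r)_4-r_3\big|\le O\max(1,R,O),\\
\tfrac12\sum_{k\ge6}|B(w,w)_k|\le z_2(W+E)+\tfrac12(W+E)^2,\qquad \tfrac12\sum_{k\ge6}|B(r,r)_k|\le O+\tfrac12(R+O)^2 .
\end{gathered}
\end{equation}
These bounds remain true if each summand is replaced by its maximum.

Now let $z_k$, $k\ge3$, be the maximum of the absolute value of the $k$-th coordinate on a compact invariant set, and let $\Gamma\le33$ bound $|g-\lambda_1|$ there. We have $3\gamma_3+\lambda_1\ge47.68$ and $5\gamma_5+\lambda_1\ge527$. Evaluating \eqref{blow} at the extrema gives
\begin{equation}\label{scb}
\begin{aligned}
(105.4-\Gamma/5)\,O&\le z_2(R+O)+(W+E)(1+R+O)+E,\\
(47.68-\Gamma)\,R&\le3\big(z_2(1+O)+W+E\max(R,O)\big),\\
191.76\,E&\le z_2(W+E)+\tfrac12(W+E)^2+\big(O+\tfrac12(R+O)^2\big)\max s,\\
47.84\,W&\le\max\big[\tfrac12b^2+s\big(R+O\max(1,R,O)\big)\big]+z_2E .
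\end{aligned}
\end{equation}
The weights $2$ in $O$ and $E$ are allowed because the damping coefficients of the modes $k\ge7$ are at least twice those written on the left.

\subsection{Supports of admissible measures}

In this subsection $K$ is the support of an ergodic admissible measure.

\begin{lemma}[\textbf{Step Ia -- lower bound for the second mode}]\label{l:b}
If $\alpha\ge3.95$, then $b\ge\sqrt{45\lambda_+}$ on $K$.
\end{lemma}

\begin{proof}
Let $y=(a_k)_{k\ge3}$, $P=b^2-\|y\|^2$, and $\Sigma_j=\sum_{k\ge3}a_ka_{k+j}$. From \eqref{ks} and \eqref{B},
\begin{align*}
\tfrac12(\|y\|^2)'&=-\sum_{k\ge3}k\gamma_ka_k^2+3a_1ba_3+2b^2a_4+a_1\Sigma_1+2b\Sigma_2,\\
\tfrac12P'&=\lambda_2b^2+b(a_1^2-5a_1a_3)-4b^2a_4+\sum_{k\ge3}k\gamma_ka_k^2-a_1\Sigma_1-4b\Sigma_2 .
\end{align*}
By Lemma \ref{l:ball}, $|a_1|\le6.3$, and $P\le7.2$ implies $|b|\le6.4$. We have
\[
6.3|a_ka_{k+1}|\le2a_k^2+5a_{k+1}^2,\qquad 25.6|a_ka_{k+2}|\le a_k^2+164a_{k+2}^2 .
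\]
So, for $|b|\le6.4$,
\[
\sum_{k\ge3}k\gamma_ka_k^2-|a_1\Sigma_1|-4|b\Sigma_2|\ge41.6a_3^2+183\sum_{k\ge4}a_k^2 .
\]
Also $a_1^2-5a_1a_3\ge-6.25a_3^2$ and $4b^2|a_4|\le180a_4^2+b^2(P+\|y\|^2)/45$. Hence
\begin{equation}\label{P}
\tfrac12P'\ge b^2(\lambda_2-P/45)+0.6\|y\|^2\qquad\text{if }b>0\text{ and }P\le7.2 .
\end{equation}
As $\lambda_2\ge-0.2$, we get $P'>0$ when $b>0$ and either $P=0$ or $0<P<45\lambda_+$.

Choose a trajectory in $K$ whose $\omega$-limit set is $K$. Suppose that it meets $\{b>\|y\|\}$. By \eqref{P} it can leave this set only at a point with $b=0$ and $y=0$, where $b'=s$. If $s>0$ there, then $b$ was negative just before, which is impossible. If $s=0$, then $a=0$ from that time on, which contradicts recurrence. So the trajectory stays in $\{b>\|y\|\}$. Since $P$ increases strictly while $P<45\lambda_+$, recurrence gives $P\ge45\lambda_+$, and the claim follows.

Otherwise $b\le\|y\|$ on $K$, and so $|b|\le6.4$. Suppose that $Y=\max_K\|y\|>2$. At the maximum point $|b|\le1.45Y$, since $b\ge-2.9$. Therefore
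\[
\tfrac12(\|y\|^2)'\le-41.6Y^2+Y(27.5|a_3|+18.6|a_4|)<0,
\]
a contradiction. Thus $b\le2$ on $K$. Lemma \ref{l:cone} with $\omega=1/2$, applied to $e^{\int g}r$, now gives $\av g\ge1/2$. This contradicts admissibility.
\end{proof}

\begin{lemma}[\textbf{Step Ib -- bounds on the support}]\label{l:supp}
On $K$ we have $s+(b-3.4)^2\le16$, and we may take
\[
z_2=7.4,\quad R=0.76,\quad W=0.59,\quad O=0.078,\quad E=0.063 .
\]
Moreover, $\lambda_1-13.6\le g\le\lambda_1+1.6$, and
\begin{equation}\label{a4}
a_4\ge\tfrac12\lambda_+-0.0056s-0.022\sqrt{\lambda_+}-0.0001 .
\end{equation}
\end{lemma}

\begin{proof}
Lemmas \ref{l:ball} and \ref{l:b} give $\varrho\le4$. The values of $R,W,O,E$ and the lower bound for $g$ come from three iterations of \eqref{scb}, listed in Appendix \ref{app}. The upper bound for $g$ follows from $b\ge-0.6$. At a negative minimum of $r_3$, \eqref{sums} gives $34.08\,r_3\ge-3(0.6+0.59+0.626)$. Hence $r_3\ge-0.16$.

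Let $Z=a_4+0.0056s$. Then
\begin{align*}
Z'={}&-4(\gamma_4+a_8)Z+s\big[0.0056(4\gamma_4+4a_8+2g)+2B(r,r)_4\big]\\
&+2b^2-4ba_6-4\sum_{k\ge6\ev}a_ka_{k+4}.
\end{align*}
The bracket is at least $0.0056\cdot170.1-4(0.16+0.078)>0$. The second line is at least $2b^2-0.252|b|-0.008$, which by Lemma \ref{l:b} is at least $90\lambda_+-1.7\sqrt{\lambda_+}-0.016$. Finally, $4(\gamma_4+a_8)\ge191.2$, and $4(\gamma_4+a_8)\le192.2$ if $\lambda_+>0$. At a minimum of $Z$ we obtain
\[
Z\ge0.468\lambda_+-0.009\sqrt{\lambda_+}-0.0001 .
\]
Since $\lambda_+\le0.4\sqrt{\lambda_+}$, this implies \eqref{a4}.
\end{proof}

\subsection{The saturated point}

Let $\mathcal B$ be the set of points $(s,r,w)$ with $r_1=1$ and
\[
0\le s\le18,\quad -0.05\le b\le2.8,\quad R\le0.205,\quad W\le0.17,\quad O\le0.008,\quad E\le0.006,
\]
where now the $z_k$ are the absolute values of the coordinates.

\begin{definition}
A \emph{saturated point} is a fixed point of \eqref{blow} in $\mathcal B$ at which $g\le0$.
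\end{definition}

Put $\sigma=2a_4-\lambda_2$, $h=B(r,r)_2$, and $T=\sum_{k\ge4\ev}a_ka_{k+2}$. Consider a point of $\mathcal B$ at which the equations with $k\ge3$ are stationary. There \eqref{sums} gives
\begin{equation}\label{stat}
\begin{gathered}
g=\lambda_1-b(1+r_3)+0.037\theta,\qquad r_3=\frac{b-a_4+0.024\theta}{\gamma_3+g/3},\qquad 14.75\le\gamma_3+g/3\le24.1,\\
\gamma_4a_4=\tfrac12b^2+s(r_3+0.008\theta)+0.017\theta,\qquad b'=hs-\sigma b-2T .
\end{gathered}
\end{equation}
In particular, $r_3\ge-0.017$ and $0.586\le h\le1.04$. Also $|T|\le0.006\max(|a_4|,0.006)\le0.00102$.

\begin{lemma}[\textbf{Step IIa -- existence of a saturated point}]\label{l:sat}
A saturated point exists. Every saturated point satisfies $hs\le10.4$ and the following.
\begin{enumerate}
\item[(a)] If $\alpha\le3.95$, then $0<\sigma\le4\tau+0.34$.
\item[(b)] If $\alpha\ge3.95$, then $b\ge2.41$, $r_3\ge0.09$, $|a_4|\le0.094$, and $-0.0005\le\sigma\le4\tau+0.188$.
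\end{enumerate}
\end{lemma}

\begin{proof}
Define a map on $\mathcal B\subset\ell^1$ as follows. Replace $s$ by the point of $[0,18]$ nearest to $s+g$, and $b$ by the point of $[-0.05,2.8]$ nearest to $b+b'$. For $k\ge3$, replace $r_k$ by $B(w,r)_k/(\gamma_k+g/k)$ and $a_k$ by $(B(w,w)_k+sB(r,r)_k)/(2\gamma_k)$.

For the numbers defining $\mathcal B$ and $\Gamma=3.42$, all four inequalities in \eqref{scb} hold in the reverse direction. So the map sends $\mathcal B$ into itself. It is continuous and compact, and Schauder's theorem gives a fixed point, to which \eqref{stat} applies.

If $b=-0.05$, then $g>0$, so $s=18$ and $b'>0$. This is impossible at a fixed point of the map. If $b=2.8$, then $r_3\ge0.108$ and $g<0$, so $s=0$. Then $\sigma\ge7.806/\gamma_4-\lambda_2\ge0.0026$ and $b'<0$, which is also impossible. Hence $b'=0$.

If $s>0$, then $g\ge0$, so $b\le(\lambda_1+0.037)/0.983$. Therefore
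\[
hs=\sigma b+2T\le\frac{4\tau(3.037-\tau)}{0.983}+0.97\le10.4 .
\]
Thus $s<18$. It follows that $g=0$ if $s>0$, and $g\le0$ if $s=0$. So the point is saturated. The same computation bounds $hs$ at every saturated point.

By \eqref{stat}, $a_4\ge-0.01$, which gives (a). In case (b), $g\le0$ gives $b\ge2.913/1.205>2.41$, and so $r_3\ge0.09$. Next, $\sigma\le0.54$ gives $s\le2.6$, and then $|a_4|\le0.094$. Finally $\sigma b\ge-2T\ge-0.0012$.
\end{proof}

Fix a saturated point and mark its values with a star. From now on $\sigma$ and $h$ denote the values at this point. For even $k$ put $\nu_k=\frac12B(r^*,r^*)_k$, so that $h=2\nu_2$.

\begin{lemma}[\textbf{Step IIb -- the adjoint vector}]\label{l:adj}
There is a vector $(\chi_k)_{k\od}$ with $\chi_1=1$, $|\chi_3|\le0.205$ and $|\chi_5|+2\sum_{k\ge7}|\chi_k|\le0.008$, such that
\begin{equation}\label{chi}
(\gamma_j+g^*/j)\chi_j=\sum_i\chi_i(a^*_{i-j}-a^*_{i+j})\qquad(j\ge3\od).
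\end{equation}
For even $k$ let $\ell_k=-\sum_i\chi_i(r^*_{i-k}-r^*_{i+k})$, and let $\beta=\nu_2/\ell_2$. Then
\begin{gather*}
0<\beta\le0.53,\qquad \beta s^*\le\min(5.3,\ 1.145\sigma+0.0012),\\
|\nu_4-\beta\ell_4|\le0.223,\qquad |\nu_k-\beta\ell_k|\le0.064\quad(k\ge6).
\end{gather*}
\end{lemma}

\begin{proof}
Up to signs, the right side of \eqref{chi} has the same terms as $B(w^*,\chi)_j$. So the fixed point argument for $r$ also produces $\chi$. It gives $(\gamma_3+g^*/3)\chi_3=-b^*-a_4^*+0.024\theta$, and hence
\[
\ell_2=1+r_3^*-\chi_3+0.0034\theta=1+\frac{2b^*+0.048\theta}{\gamma_3+g^*/3}+0.0034\theta .
\]
Thus $\ell_2\ge0.985$ and $b^*\le2.29\,\ell_2$. This yields $\beta\le0.53$ and $\beta s^*\le5.3$.

We have $\beta s^*=(\sigma b^*+2T^*)/(2\ell_2)$. If $\sigma\ge0$, this is at most $1.145\sigma+0.0011$. If $\sigma<0$, we are in case (b) of Lemma \ref{l:sat}, and $\beta s^*\le0.0006\le1.145\sigma+0.0012$.

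Finally, $\nu_4=r_3^*+0.008\theta$ and $\ell_4=r_3^*+\chi_3+0.017\theta$. So
\[
\nu_4-\beta\ell_4=(1-\beta)r_3^*-\beta\chi_3+0.018\theta .
\]
For $k\ge6$, the count used in \eqref{sums} gives $|\nu_k|\le0.031$ and $|\ell_k|\le0.062$.
\end{proof}

\section{Uniqueness of the admissible measure}\label{s:measure}

\begin{prop}\label{p:main}
Let $(s^*,r^*,w^*)$ be a saturated point.
\begin{enumerate}
\item[(a)] Every ergodic admissible measure is the Dirac measure at this point.
\item[(b)] If $s^*>0$, the linearization of \eqref{ks} at $\sqrt{s^*}\,r^*+w^*$ has no eigenvalue on the imaginary axis.
\end{enumerate}
\end{prop}

\subsection{Equations for the differences}

We prove the two parts together. In case (a), fix the measure and write $\delta f=f-f^*$. Put
\[
e=\delta w,\qquad \rho=\delta r,\qquad d=\sqrt s\,\rho+e,\qquad \bar a=a-d/2,\qquad \hat g=g .
\]
In case (b), an eigenvalue on the imaginary axis gives a non-zero real solution $(\delta s,\rho,e)$ of the linearization of \eqref{blow} that is periodic or constant. Then $\av\cdot$ denotes the time average, $\delta g$ is the linearization of $g$, and $\hat g=\delta g$. We define $d$ as before and evaluate all coefficients $s,r,a,\bar a,g$ at the saturated point. Lemmas \ref{l:b} and \ref{l:supp} apply to that point, since its Dirac measure is admissible. In both cases we must show that $\delta s$, $\rho$ and $e$ vanish.

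In this section $\|\cdot\|$ is the norm $\av{(\cdot)^2}^{1/2}$. Let
\[
U=\sqrt s\,\delta b,\quad D=\|\delta b\|,\quad A=\|U\|,\quad S=\|\delta s\|,\quad G=\|\sqrt s\,\delta g\|,\quad V=\|\delta b'\| .
\]
In both cases $\delta s'=2s\hat g$ and
\begin{equation}\label{three}
\av{\delta s\,\delta g}\ge0,\qquad \|\sqrt s\,\hat g\|\le G,\qquad \|\sqrt s\,(2\hat g-\delta g)\|\le G .
\end{equation}
In case (a) this follows from $\av{sg}=0$ and the identity \eqref{volterra}. In case (b), $\delta s\,\delta g$ is a time derivative and the other two claims are trivial.

We have $d_1=0$, and subtracting the stationary equations gives
\begin{equation}\label{d}
\frac{d_k'}k=\frac{\lambda_k}kd_k+B(\bar a,d)_k+
\begin{cases}\nu_k\,\delta s,&k\ev,\\ -r_k^*\sqrt s\,\delta g/k,&k\od.\end{cases}
\end{equation}
Let
\[
N_0^2=\tau D^2+\sum_{k\ge3}\gamma_k\|d_k\|^2,
\]
and fix any $N>0$ with $N\ge N_0$. All estimates below are homogeneous, so \emph{we measure the norms in units of $N$ and write $N=1$}. By \eqref{tel}, the sums $y_o=\sum_{k\ge3\od}\|d_k\|$ and $y_e=\sum_{k\ge4\ev}\|d_k\|$ satisfy
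\begin{equation}\label{y}
y_o\le0.29,\qquad y_e\le0.178,\qquad y_oy_e\le0.0258,\qquad (y_o+y_e)^2\le0.116 .
\end{equation}
Section \ref{s:bounds} gives $\bar a_1=\sqrt s\le4$ and
\[
|\bar a_2|\le5.1,\quad |\bar a_3|\le0.4825\sqrt s,\quad |\bar a_4|\le0.38,\quad |\bar a_5|\le0.043\sqrt s,\quad |\bar a_6|\le0.0345 .
\]
For larger odd and even indices, half of the bound for $\bar a_5$ and $\bar a_6$ respectively applies.

The formula for $g$ and the equations \eqref{d} with $k=2,3,4$ read
\begin{align}
\sqrt s\,\delta g&=-(1+r_3^*)U+f_1,\label{e1}\\
\delta b'&=h\,\delta s-\sigma\,\delta b-f_2,\label{e2}\\
\tfrac13d_3'+\gamma_3d_3&=\kappa U+f_3,\label{e3}\\
\tfrac14d_4'+\gamma_4d_4&=(\bar a_2-\bar a_6)\,\delta b+\nu_4\,\delta s+f_4.\label{e4}
\end{align}
Here $\kappa=1-r_5^*+r_3^*(1+r_3^*)/3\ge0.986$, and
\begin{align*}
f_1&=-\sum_{k\ge3\od}(a_{k-1}+a_{k+1})d_k-\sqrt s\sum_{k\ge4\ev}(r^*_{k-1}+r^*_{k+1})d_k,\\
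f_2&=2(b+\bar a_6)d_4+2\sum_{k\ge3,\ k\ne4}(\bar a_{k-2}+\bar a_{k+2})d_k,\\
f_3&=\sum_{k\ge3\od}(a_{3-k}-a_{3+k})d_k+\sqrt s\sum_{k\ge4\ev}(r^*_{3-k}-r^*_{3+k})d_k-\tfrac13r_3^*f_1,\\
f_4&=\sum_{k\ge3}(\bar a_{4-k}-\bar a_{4+k})d_k .
\end{align*}
The absolute values of their coefficients are bounded as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
&$d_3$&$d_4$&$d_5$&$d_k$, $k\ge6$ even&$d_k$, $k\ge7$ odd\\\hline
$f_1$&$7.99$&$0.86$&$0.86$&$0.86$&$0.86$\\
$f_2$&$2.086\sqrt s$&$2|b|+0.069$&$1.051\sqrt s$&$0.83$&$1.051\sqrt s$\\
$f_3$&$0.61$&$4.08$&$7.5$&$0.9$&$0.9$\\
$f_4$&$4.1$&$0.02$&$5.2$&$5.2$&$5.2$\\\hline
\end{tabular}
\end{center}
We apply the pointwise inequality $(\sum c_kd_k)^2\le(\sum c_k^2/\gamma_k)(\sum\gamma_kd_k^2)$ together with \eqref{tel}. For $f_2$ we use
\[
0.312s+(2|b|+0.069)^2/47.84+0.008\le6.35\qquad\text{when }s+(b-3.4)^2\le16 .
\]
With $p=\sqrt{\gamma_3}\,\|d_3\|$, the result is
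\begin{equation}\label{f}
\|f_1\|\le2.1,\qquad \|f_2\|^2\le6.35(1-\tau D^2),\qquad \|f_3\|\le0.16p+0.95\sqrt{1-p^2}.
\end{equation}
For $\alpha\ge3.95$ we also get $\|\gamma_4d_4-f_4\|\le7.1$.

\subsection{Control of the first two modes}

\begin{lemma}[\textbf{Step IIIa -- bounds in terms of the dissipation}]\label{l:aux}
We have
\[
A\le4.8,\quad G\le7.9,\quad D\le7.1,\quad \sqrt{\lambda_+}\,D^2\le4.3,\quad S\le16,\quad \av{Ud_3}\ge-0.016 .
\]
\end{lemma}

\begin{proof}
By \eqref{e1}, $G\le1.205A+2.1$. By \eqref{three},
\[
\av{\delta s\,\delta b'}=-2\av{s\hat g\,\delta b}\le2GA .
\]
Multiplying \eqref{e2} by $\delta b'$ and by $\delta s$, and putting $J=\|\sigma\delta b+f_2\|$, we obtain
\begin{equation}\label{VS}
V^2\le2.08\,GA+2.52\,V,\qquad 0.586\,S^2\le2GA+JS .
\end{equation}

\emph{The bounds for $A$ and $G$.} If $\tau\ge3/4$, then $A\le4D\le4/\sqrt\tau<4.8$. Let $\tau\le3/4$, so that $|g|\le11.35$ and $\gamma_3\le17.25$. Suppose that $A>4.8$. Then $G\le1.65A$, and \eqref{VS} gives $V\le2.14A$. Since $U'=gU+\sqrt s\,\delta b'$, we get $\|U'\|\le20A$. Multiply \eqref{e3} by $U$ and use $\av{UU'}=0$:
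\[
\kappa A^2=\av{d_3(\gamma_3U-\tfrac13U')}-\av{Uf_3}
\le A\Big(p\sqrt{\gamma_3+\tfrac{400}{9\gamma_3}}+0.16p+0.95\sqrt{1-p^2}\Big)\le4.72A .
\]
This contradicts $A>4.8$. Hence $A\le4.8$, $G\le7.9$, and $V\le10.3$.

Multiplying \eqref{e3} by $d_3$ gives
\[
\kappa\av{Ud_3}=\gamma_3\|d_3\|^2-\av{f_3d_3}\ge-\|f_3\|^2/(4\gamma_3),
\]
and so $\av{Ud_3}\ge-0.016$.

\emph{The bounds for $D$.} If $\alpha\le3.95$, then $D\le1/\sqrt\tau<4.5$ and $\lambda_+=0$. Let $\alpha\ge3.95$. Lemmas \ref{l:b} and \ref{l:sat} give
\[
\bar a_2-\bar a_6\ge1.1705+3.35\sqrt{\lambda_+},\qquad 0<\nu_4\le0.213 .
\]
By \eqref{e2}, $h\av{\delta s\,\delta b}\ge-0.0005D^2-2.52D$. Multiplying \eqref{e4} by $\delta b$, we get
\[
(1.17+3.35\sqrt{\lambda_+})D^2\le7.1D+\tfrac14V\|d_4\|+0.92D\le8.02D+0.38 .
\]
Considering $D\ge2.2$ and $D<2.2$ separately, we find $(1.17+3.35\sqrt{\lambda_+})D\le8.2$. Both bounds for $D$ follow.

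\emph{The bound for $S$.} By \eqref{VS}, it suffices to show that $2GA+16J\le150$. By Lemma \ref{l:sat} and \eqref{f},
\begin{align*}
J&\le0.188D+\sqrt{16\tau+6.35}\le4.1&&(\tau\le0.05),\\
J&\le\big((4\sqrt\tau+0.34/\sqrt\tau)^2+6.35\big)^{1/2}&&(\tau\ge0.05).
\end{align*}
The second bound is convex in $\sqrt\tau$. For $\tau\le3/4$ we get $J\le4.61$ and $2GA+16J\le149.6$. For $3/4\le\tau\le3$ we use $2GA\le38.56/\tau+16.8/\sqrt\tau$. The resulting bound for $2GA+16J$ is convex in $\sqrt\tau$, and it is less than $145$ at both endpoints.
\end{proof}

\subsection{Volterra's inequality}

The next lemma replaces the inequality $\av{\delta s\,\delta b}\le0$ of the planar model.

\begin{lemma}[\textbf{Step IIIb -- the coupling term}]\label{l:goh}
We have
\[
\beta\av{\delta s\,\ell\cdot e}\le\Big(\frac\sigma4+0.0003\Big)D^2+0.064+0.42y_e
+0.53G\sum_{k\ge3\od}\frac{|\chi_k|}k\|d_k\|+0.113A\sum_{k\ge5\od}\|d_k\| .
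\]
\end{lemma}

\begin{proof}
Let $\psi_k=\chi_k/k$ and $\Theta=\chi\cdot B(e,\rho)-\delta g\,\psi\cdot\rho$. In case (a), for all odd $k\ge1$,
\[
\rho_k'=(\lambda_k-g^*)\rho_k+kB(w^*,\rho)_k+kB(e,r)_k-\delta g\,r_k .
\]
Pair this with $\psi$. Since $\rho_1=0$, the first two terms on the right cancel by \eqref{chi}. Thus
\[
\ell\cdot e=-(\psi\cdot r^*)\,\delta g-(\psi\cdot\rho)'+\Theta .
\]
Multiply by $\delta s$, average, and use $\psi\cdot r^*>0$ and \eqref{three}. This gives
\begin{equation}\label{goh}
\av{\delta s\,\ell\cdot e}\le\av{s\,\chi\cdot B(e,\rho)}+\av{s(2\hat g-\delta g)\,\psi\cdot\rho}-s^*\av\Theta .
\end{equation}
In case (b) the term $\Theta$ is absent from the formula for $\ell\cdot e$. Then \eqref{goh} still holds, because $\av{s\Theta}=s^*\av\Theta$.

We have $\chi\cdot B(e,\rho)=\sum C_{kj}e_k\rho_j$, summed over even $k$ and odd $j\ge3$, where $C_{kj}=\chi_{j+k}-\chi_{|j-k|}$. Here $|C_{kj}|\le1.008$, $C_{23}<0$, and $|C_{2j}|\le0.213$ for $j\ge5$. By Lemma \ref{l:aux}, the first term on the right of \eqref{goh} is at most
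\[
1.008\cdot0.016+0.213A\sum_{j\ge5\od}\|d_j\|+4.032\,y_oy_e .
\]
By \eqref{three}, the second is at most $G\sum_{k\ge3}|\psi_k|\|d_k\|$.

For the third term, put $\varepsilon=D+y_e$ and $\Pi^2=\sum_{k\ge3}\gamma_k\|\rho_k\|^2$. For odd $k\ge3$ we have
\[
\rho_k'/k=-(\gamma_k+g/k)\rho_k+B(w,\rho)_k+B(r^*,e)_k-\delta g\,r_k^*/k .
\]
The bounds of Section \ref{s:bounds} give
\begin{gather*}
\gamma_k+g/k\ge0.763\gamma_k,\qquad \sum\|\rho_k\|\le0.29\Pi,\qquad \|\delta g\|\le1.205\varepsilon+2.1\Pi,\\
\sum|r_k^*|\|\rho_k\|/k\le0.018\Pi,\qquad \sum|\psi_k|\|\rho_k\|\le0.018\Pi .
\end{gather*}
Multiply the equation by $\rho_k$, sum, average, and use \eqref{B}:
\[
0.763\Pi^2\le0.0053\Pi^2+0.2924\varepsilon\Pi+0.018\Pi(1.205\varepsilon+2.1\Pi).
\]
Therefore
\begin{equation}\label{Pi}
\Pi\le0.437\varepsilon,\qquad \av{|\Theta|}\le0.2924\varepsilon\Pi+0.018\Pi(1.205\varepsilon+2.1\Pi)\le0.145\varepsilon^2 .
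\end{equation}
Since $\varepsilon^2\le1.5D^2+3y_e^2$, Lemma \ref{l:adj} and \eqref{y} give
\[
\beta s^*\av{|\Theta|}\le(\sigma/4+0.0003)D^2+0.42y_e .
\]
It remains to add the three estimates, using $\beta\le0.53$ and \eqref{y}.
\end{proof}

\subsection{The energy identity}

\begin{proof}[Proof of Proposition \ref{p:main} (\textbf{Step IIIc})]
Multiply \eqref{d} by $d_k$, sum over $k\ge2$, and average. By the first identity in \eqref{B},
\begin{align*}
\sum_{k\ge3}\gamma_k\|d_k\|^2+\av{(\bar a_4-\tfrac12\lambda_2)\delta b^2}
={}&\beta\av{\delta s\,\ell\cdot e}+\sum_{k\ge4\ev}(\nu_k-\beta\ell_k)\av{\delta s\,d_k}-\sum_{k\ge3\od}\frac{r_k^*}k\av{\sqrt s\,\delta g\,d_k}\\
&-2\sum_{k\ge3}\av{\bar a_{k+2}\,\delta b\,d_k}-\sum_{i,j\ge3}\av{\bar a_{i+j}d_id_j}.
\end{align*}
We have $\bar a_4-\lambda_2/2=\sigma/4+\tau-\lambda_+/4+a_4/2$. So by \eqref{a4} the left side is at least
\[
N_0^2+\tfrac\sigma4D^2-0.0028A^2-(0.011\sqrt{\lambda_+}+0.00005)D^2 .
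\]
On the right, the double sum is at most $0.086(y_o+y_e)^2\le0.01$ in absolute value. The term $2\av{\bar a_{k+2}\delta b\,d_k}$ is bounded by $0.086A\|d_k\|$ for odd $k$ and by $0.069D\|d_k\|$ for even $k$. By Lemmas \ref{l:adj}, \ref{l:aux} and \ref{l:goh}, the right side is therefore at most
\[
(\sigma/4+0.0003)D^2+0.074+\sum_{k\ge3}c_k\|d_k\|,
\]
where
\begin{align*}
c_3&=1.53\cdot\tfrac{0.205}3\,G+0.086A\le1.24,\\
c_4&=0.223S+0.069D+0.42\le4.48,\\
c_k&=1.53\cdot\tfrac{0.008}5\,G+0.199A\le1&&(k\ge5\od),\\
c_k&=0.064S+0.069D+0.42\le2&&(k\ge6\ev).
\end{align*}
By \eqref{tel}, $\sum c_k\|d_k\|\le(\sum c_k^2/\gamma_k)^{1/2}\le0.763$. The terms $\sigma D^2/4$ cancel, and we get
\[
N_0^2\le0.763+0.074+0.0028\cdot4.8^2+0.011\cdot4.3+0.00035\cdot7.1^2<0.97 .
\]
Restoring the unit, $N_0^2\le0.97N^2$ for every positive $N\ge N_0$. Hence $N_0=0$. Letting $N\to0$ in Lemma \ref{l:aux} gives $D=S=0$, and \eqref{Pi} gives $\rho=0$.
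\end{proof}

\section{Fixed points and heteroclinic connections}\label{s:main}

The unstable manifold of zero contains a trajectory with $a_1>0$. Since $a_1$ is bounded and $a_1'=ga_1$, every limit of the forward time averages along such a trajectory is an admissible measure. An admissible measure has an admissible ergodic component in its support. Proposition \ref{p:main} therefore has two consequences.

First, the saturated point is unique. By compactness it depends continuously on $\alpha$. Second,
\begin{equation}\label{contains}
\text{every compact invariant set carrying an admissible measure contains the saturated point.}
\end{equation}
We write $a^*=\sqrt{s^*}\,r^*+w^*$ for the corresponding fixed point of \eqref{ks}.

\subsection{The end of the branch}

\begin{lemma}\label{l:end}
There is $\alpha_*\in(4.03,4.04)$ such that $s^*>0$ for $\alpha<\alpha_*$, $s^*=g^*=0$ for $\alpha=\alpha_*$, and $g^*<0$ for $\alpha>\alpha_*$.
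\end{lemma}

\begin{proof}
We drop the stars. Suppose that $s=0$. Then $w\ne0$, because $g\le0<\lambda_1$. The identity $\sum\lambda_ka_k^2=0$ and the equation for $a_4$ force $\alpha>4$. Now \eqref{stat} gives $b\ge2.45$, $a_4\ge0.062$, and $\lambda_2=2a_4+2T/b>0.12$. So $\alpha>4.03$.

Suppose that $g=0$ at $\alpha=4.04$. Then \eqref{stat} gives $b\le2.65$ and $a_4\le0.0738+0.0045s$. Hence
\[
0.586s\le b(0.009s-0.0124)+0.0021,
\]
which is impossible for $b\in[2.41,2.65]$ and $s\ge0$.

Thus the continuous function $s+g$ is positive on $(1,4.03]$ and negative at $4.04$. Its zeros are the parameters with $s=g=0$, and it remains to show that there is only one.

Take two zeros at distance $t$, and let $\Delta$ denote the difference between the corresponding points. Put
\[
X=\sum_{k\ge4\ev}|\Delta a_k|,\qquad Y=\sum_{k\ge3\od}|\Delta r_k|,\qquad Z=|\Delta b| .
\]
At both points $\|w\|_{\ell^1}\le2.98$, $\|r\|_{\ell^1}\le1.213$, and $r_3\ge0.15$. Subtract the stationary equations for $k\ge3$ and the equations $g=0$. Using $\|B(a,c)\|_{\ell^1}\le2\|a\|_{\ell^1}\|c\|_{\ell^1}$, we get
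\begin{align*}
47.84X&\le0.704t+5.96(X+Z),\\
14.88Y&\le0.639t+5.96Y+2.426(X+Z),\\
1.15Z&\le t+2.98Y+0.213X .
\end{align*}
The first two inequalities give $X\le0.017t+0.143Z$ and $Y\le0.072t+0.272(X+Z)$. The third then gives $Z\le6.5t$, and so $X\le t$. Finally, subtracting the equations $\lambda_2=2a_4+2T/b$ gives $4t\le2.3X+0.001Z\le3t$. Hence $t=0$.
\end{proof}

We put $\mu_*=1/\alpha_*$. For $\alpha<\alpha_*$ let $u_+=a^*$, and let $u_-$ be its reflection.

\begin{lemma}\label{l:stable}
For $1<\alpha<\alpha_*$ the points $u_\pm$ are hyperbolic and attracting. They tend to $0$ as $\alpha\to1$.
\end{lemma}

\begin{proof}
Near $\alpha=1$ the equation on the centre manifold of zero is $a_1'=\lambda_1a_1-a_1^3/12+\dots$. It has two small attracting fixed points (see \cite{H}, or \cite{KZK}). By Proposition \ref{p:main}(a) these are $u_\pm$. The linearization is sectorial, has compact resolvent, and depends continuously on $\alpha$. By Proposition \ref{p:main}(b), no eigenvalue reaches the imaginary axis for $\alpha\in(1,\alpha_*)$.
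\end{proof}

\subsection{Trajectories with $a_1\ne0$}

\begin{lemma}\label{l:traj}
Assume that $a^*$ is asymptotically stable. Let $a(t)$ be a trajectory in $\A$ with $a_1>0$, other than $a^*$. Then $a(t)\to a^*$ as $t\to\infty$, and its odd modes tend to zero exponentially as $t\to-\infty$.
\end{lemma}

\begin{proof}
By \eqref{contains}, the $\omega$-limit set of the lifted trajectory contains the saturated point. Asymptotic stability gives $a(t)\to a^*$.

The backward limit set does not contain the saturated point, since otherwise Lyapunov stability would give $a(0)=a^*$. So every limit of the backward time averages has $\av g>0$. By compactness,
\[
\liminf_{t\to\infty}\frac1t\int_{-t}^0g>0 .
\]
Hence $a_1$ decays exponentially in backward time, and so does $v=a_1r$.
\end{proof}

\subsection{Proof of the Main Theorem}

We use the following facts from \cite{HSZ}. The forward and backward limit sets of a precompact trajectory are internally chain transitive. Such a set lies in a single member of any Morse decomposition.

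The subspace $\mathcal E=\{v=0\}$ is invariant. The substitution $a_{2k}(t)=8\tilde a_k(16t)$ turns the equation on $\mathcal E$ into \eqref{ks} with $\alpha/4$ in place of $\alpha$. By Lemma \ref{l:cone}(a), a trajectory in $\A$ either lies in $\mathcal E$ or has $a_1\ne0$ for all times. By symmetry it suffices to consider $a_1>0$.

\emph{Part (ii).} Let $1<\alpha\le4$. By part (i), $\A\cap\mathcal E=\{0\}$. By Lemmas \ref{l:stable} and \ref{l:traj}, every trajectory in $\A$ with $a_1>0$, other than $u_+$, goes from $0$ to $u_+$. Moreover, $\frac12(\|a\|^2)'\le\lambda_1a_1^2$, so it approaches $0$ exponentially in backward time, even when $\alpha=4$. It therefore lies on the one-dimensional strong unstable manifold of zero. That manifold has exactly one branch with $a_1>0$.

\emph{The subspace $\mathcal E$ for $\alpha>4$.} Apply part (ii) with the parameter $\alpha/4$. The set $\A\cap\mathcal E$ consists of $0$, two fixed points $w_\pm$ with $\pm b>0$, and two connections $0\to w_\pm$. The points $w_\pm$ are hyperbolic and attracting within $\mathcal E$.

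At each of $w_\pm$, Lemma \ref{l:cone}(b) gives one simple real eigenvalue transversal to $\mathcal E$, and all other transversal eigenvalues have negative real part. Let $r$ be the eigenvector with $r_1=1$. Then $(0,r,w_\pm)$ is a fixed point in $\hA$, and the eigenvalue equals $g$ at this point. By Proposition \ref{p:main}(a), the eigenvalue is positive unless this point is the saturated one.

For $\alpha\ge\alpha_*$ we have $s^*=0$ and $b^*>0$, so $a^*=w_+$. Thus $w_-$ always has index $1$, and $w_+$ has index $1$ for $\alpha<\alpha_*$. For $\alpha>\alpha_*$ the point $w_+$ is hyperbolic and attracting, because $g^*<0$. By continuity of the saturated point, $u_\pm\to w_+$ as $\alpha\to\alpha_*$.

\emph{Stability at $\alpha=\alpha_*$.} Here $w_+$ has a simple zero eigenvalue, and the rest of its spectrum lies in the left half-plane. On the parameter dependent centre manifold \cite{H} the equation is $a_1'=F(a_1,\alpha)$. By Proposition \ref{p:main}(a), the only possible positive zero of $F(\cdot,\alpha)$ is $\sqrt{s^*}$.

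For $\alpha<\alpha_*$ this zero is attracting, so $F<0$ to its right. Letting $\alpha\to\alpha_*$ gives $F(a_1,\alpha_*)\le0$ for small $a_1>0$. The inequality is strict, since $s^*=0$ at $\alpha_*$. By symmetry, $w_+$ is asymptotically stable.

\emph{Parts (iii) and (iv).} Lemma \ref{l:traj} now applies for all $\alpha\in(4,4.04]$. A non-constant trajectory in $\A$ with $a_1>0$ converges to $u_+$ if $\alpha<\alpha_*$, and to $w_+$ if $\alpha\ge\alpha_*$. Its backward limit set lies in $\A\cap\mathcal E$ and is internally chain transitive. It is therefore one of the points $0,w_+,w_-$, and it is not $a^*$.

Conversely, each of these three points other than $a^*$ has an unstable eigenvector with non-zero first coordinate. Its unstable manifold thus contains trajectories with $a_1>0$ and with $a_1<0$. So exactly the listed connections occur.

\emph{Convergence of all solutions.} In each case the finitely many fixed points form a Morse decomposition of $\A$, because the connections contain no cycle. The $\omega$-limit set of any solution is an internally chain transitive subset of $\A$. Hence it is a single fixed point. \qed

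\appendix
\section{Data for the self-consistent bounds}\label{app}

Let $K$ be as in Lemma \ref{l:supp}. On $K$ we have $|b|\le7.4$, $s\le16-(b-3.4)^2$, and $\|a\|^2\le55$. Estimates \eqref{tel} and \eqref{crude} give $W\le1.15$ and $E\le0.87$. From $|r_k|\le\sqrt k$ we get $R\le1.74$ and
\[
|g-\lambda_1|\le7.4+8.55\cdot1.74+\sum_{k\ge4\ev}\frac{55k}{\gamma_k}\le33 .
\]
In each round we update $O,R,E,W,\Gamma$ in this order, always using the latest bounds. The first four come from the four lines of \eqref{scb}, and $\Gamma$ comes from the first inequality in \eqref{sums}. When updating $R$, we substitute $\Gamma=7.4+(7.4+W)R+(W+E)O$. This gives a quadratic inequality in $R$ whose larger root exceeds $3$, so $R$ is at most the smaller root. All entries are rounded up.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
round&$O$&$R$&$E$&$W$&$\Gamma$\\\hline
0&--&1.74&0.87&1.15&33\\
1&0.22&1.1&0.18&0.67&16.5\\
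2&0.11&0.81&0.08&0.59&14\\
3&0.078&0.76&0.063&0.59&13.6\\\hline
\end{tabular}
\end{center}

\end{document}
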